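# Consistent Distributional Clustering with the Common Atoms Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested nonparametric mixtures are fitted to grouped data in order to learn which units share a distribution. We prove that the Common Atoms Model (CAM) of Denti, Camerlenghi, Guindani and Mira achieves this goal. With Gaussian kernels, a Normal-Inverse Gamma base measure and any fixed concentration parameters, the posterior probability of the true partition of the units tends to one. The true densities need no smoothness, provided that they are mildly integrable and are not mixtures of a few Gaussians. The number of units may grow as any power of the unit size $n$. For a class that includes the gamma, beta and Pareto laws, it may grow as $\exp(n^{1-\varepsilon})$, whereas no method can handle $\exp(Cn)$ units for large $C$. A polynomially small outer concentration parameter gives this range for finite Gaussian mixtures as well. The nested Dirichlet process has no such guarantee: we exhibit identically distributed units that it splits with posterior probability tending to one along a subsequence, and that the CAM keeps together.

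## 1 Introduction

In a nested dataset the observations are organized in units, such as patients or hospitals, and a basic task is to group the units that have the same distribution. The number of units is often comparable to their size. The microbiome study of Denti et al. (2023) has 38 subjects with 119 measurements each. The single-cell study of Chakrabarti et al. (2026) has 982 subjects and 1.27 million cells.

The nested Dirichlet process (nDP; Rodríguez et al., 2008) is the classical Bayesian model for this task. Camerlenghi et al. (2019) showed that it merges two units as soon as they share a latent atom. This prompted several alternatives, including the semi-hierarchical Dirichlet process (Beraha et al., 2021), the hidden hierarchical Dirichlet process (Lijoi et al., 2023) and the CAM (Denti et al., 2023). Denti et al. proved that a shared atom does not force a merger under the CAM, and studied the recovery of the true clusters by simulation.

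Proving recovery is difficult because one must show that identical units are not split. Both the merged and the split model are nonparametric, and both fit the data. Even for two samples, Bhattacharya and Dunson (2012) and Beraha et al. (2021) obtain consistency of their Bayes factors only when the samples differ, and the latter leave the other case open. Holmes et al. (2015) treat the null for a truncated Pólya tree. For a single sample, Dirichlet process mixtures overestimate the number of clusters (Miller and Harrison, 2014; Ascolani, 2026). Known remedies make the concentration parameter random or let it decrease (Ascolani et al., 2023; Ohn and Lin, 2023). We know of no published theorem on exact recovery by the posterior of the CAM or the nDP.

In this paper we prove exact recovery for the CAM with a growing number of units, and we show that the same statement fails for the nDP. To exclude false splits, we average the posterior odds over permutations of the observations. This reduces the problem to a convolution inequality for stick-breaking counts, and it avoids estimating either marginal likelihood.

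Section 2 states the recovery theorem and its two main ingredients. Section 3 treats the nDP, and Section 4 discusses what remains open. The proofs are in the Supplementary Material.

## 2 Common Atoms Model for Many Units

Unit $j=1,\dots,J$ contains real observations $y_{1,j},\dots,y_{n_j,j}$. Put $n=\min_j n_j$ and $N=\sum_j n_j$. Let $\phi(\cdot\mid\theta)$ be the Gaussian density with parameter $\theta=(\mu,\sigma^2)$. The CAM mixture is

$$
y_{i,j}\mid G_j\overset{ind}{\sim}\int\phi(\cdot\mid\theta)\,G_j(d\theta),\qquad G_j\mid Q\overset{iid}{\sim}Q=\sum_{k\ge1}\pi_k\delta_{G_k^*},\qquad G_k^*=\sum_{l\ge1}\omega_{l,k}\delta_{\theta_l}. \tag{1}
$$

Here $\boldsymbol\pi\sim GEM(\alpha)$, $\boldsymbol\omega_k\sim GEM(\beta)$ and $\theta_l\sim H=NIG(m_0,\kappa_0,\alpha_0,\beta_0)$, all independently. Throughout, $\beta$ and $H$ are fixed and arbitrary. Ties among the $G_j$ define the distributional partition $\rho$ of the units. Each observation has a label, the index $l$ of its atom, and $M$ denotes the vector of labels.

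### 2.1 Recovery of the distributional partition

Fix distinct densities $f_1,\dots,f_K$ such that, for some $s>0$,

$$
\int f_k^{1+s}<\infty,\qquad \int|y|^sf_k(y)\,dy<\infty. \tag{2}
$$

Each unit has a type $k$. The observations are independent, with density $f_k$ in units of type $k$. Let $\rho_0$ be the partition by type. The types and unit sizes may vary arbitrarily with $n$, so a true cluster may consist of a single unit.

For a signed measure with distribution function $F$, we use the Hilbert norm $\|F\|^2=\int F(x)^2\{\pi(1+x^2)\}^{-1}dx$. It is at most $\sup|F|$. For a probability measure $P$, define

$$
e_L(P)=\inf\{\|P-P'\|:\ P'\text{ is a mixture of at most }L\text{ Gaussians}\}.
$$

We call $P$ *slowly approximable* if $L^{-1}\log e_L(P)\to0$.

**Theorem 1.** *Assume (2), and let $n\to\infty$ with $\log N\le n^{1-\varepsilon}$ for some $\varepsilon\in(0,1)$. Then*

$$
\Pi(\rho=\rho_0\mid y)\longrightarrow1\quad\text{in probability}
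$$

*in each of the following cases.*

*(i) $\alpha$ is fixed, $N\le n^\nu$ for a fixed $\nu$, and no $f_k$ is a mixture of $L_0$ or fewer Gaussians. The integer $L_0$ depends only on $\beta$ and $\nu$.*

*(ii) $\alpha$ is fixed and every $f_k$ is slowly approximable.*

*(iii) $\alpha=N^{-\kappa}$ for a fixed $\kappa>\kappa_*$, where $\kappa_*$ depends only on $\beta$.*

In particular, the number of distributional clusters is estimated consistently, although with fixed $\alpha$ the prior expects about $\alpha\log J$ of them. Part (ii) covers the gamma, Weibull, beta, uniform and Pareto laws, by the following criterion.

**Proposition 1.** *Let $f$ satisfy (2) and vanish to the left of $x_*$. If $f(x_*+x)\asymp x^\gamma$ as $x\downarrow0$ for some $\gamma>-1$, then $f$ is slowly approximable.*

The exponent $1-\varepsilon$ in Theorem 1 cannot be raised above one by any method.

**Proposition 2.** *Let $K=2$, $n_j=n$ and $\omega=\int\min(f_1,f_2)>0$. If the types are independent fair coin tosses and $J\omega^n\to\infty$, then every estimator of $\rho_0$ is correct with probability tending to zero.*

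### 2.2 Partition structure and false splits

Take a sample of $a$ labels from $GEM(\beta)$ weights. Let $\mathbf a=(a_l)$ be its counts and $A_l=\sum_{i\ge l}a_i$ its tail counts. Integrating out the sticks gives the classical formula (see Pitman and Yakubovich, 2017)

$$
p(\mathbf a)=c_a\prod_{l\ge1}\frac{\beta}{\beta+A_l},\qquad c_a=\frac{a!}{(\beta)_a}\asymp(1+a)^{1-\beta}, \tag{3}
$$

where $(\beta)_a$ is the rising factorial. We show that a convolution of $m$ such laws, of total size $N$, is pointwise at most $N^{C(m-1)}$ times the law of one sample of size $N$. This yields a finite-sample guarantee.

**Proposition 3.** *Consider (1) with any kernel and base measure for which the posterior is defined. Suppose that $N\ge2$ and that the law of the data is invariant under permutations of the observations within each of the $K$ blocks of $\rho_0$. Then*

$$
\mathbb E\left[\frac{\Pi(\rho\text{ strictly refines }\rho_0\mid y)}{\Pi(\rho=\rho_0\mid y)}\right]\le\exp(K\alpha N^{\kappa_*})-1,
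$$

*where $\kappa_*$ depends only on $\beta$.*

This applies, for instance, to the rounded Gaussian kernel that Denti et al. use for counts. For fixed $\alpha$ we must also overcome the factor $N^{\kappa_*}$, which requires information on the labels.

### 2.3 Shape of the observational clusters

Given $\rho_0$ and $M$, a *cell* is a nonempty set consisting of all observations with a given type and a given label. The next result makes no assumption on how the data were generated.

**Proposition 4.** *Suppose that $N\ge2$ and $\max|y_{i,j}|\le N^{C_0}$. Let $0<\eta<1$ and $r_0\ge1$. Given $\rho=\rho_0$, the posterior probability that some cell of size at least $r_0$ has an empirical distribution $\hat P$ with $e_1(\hat P)>\eta$ is at most*

$$
\exp\{-cr_0\eta^9+C\eta^{-7}+C\log N\},
$$

*where $c,C>0$ depend only on $\beta,H,K,C_0$.*

Thus large cells look Gaussian. If $f_k$ is not a mixture of a few Gaussians, its cells must span many directions. A spurious cluster has to match $f_k$ in all of these directions with fresh weights, and each direction costs a power of $n$.

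## 3 Comparison with the Nested Dirichlet Process

In the nDP mixture, the $G_k^*$ in (1) are independent Dirichlet processes with parameters $\beta$ and $H$. Its known degeneracy suggests that it merges too much. It can also make the opposite error.

**Theorem 2.** *Fix $\alpha,\beta,H$. There is a bounded density $f$, with all moments finite, that has the following property. If $J=n$ units each contain $n$ observations, all independent with density $f$, then the posterior probability of a single distributional cluster tends in probability to one under the CAM, and to zero along a subsequence under the nDP.*

Under the nDP, splitting the units into two halves lets each rare observational cluster choose its half. This gains a factor of two per cluster, and the gains can outweigh the cost of fitting the rest of the density twice. Proposition 3 and its proof show how common atoms limit such gains.

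## 4 Discussion

We have shown that the CAM recovers the distributional partition under weak conditions, for nearly as many units as any method could handle. We have also shown that this property separates it from the nDP.

Some cases remain open. Exact mixtures of a few Gaussians, such as those simulated by Denti et al., are covered by Theorem 1(iii), but we have not proved recovery for them with fixed $\alpha$. We do not treat hyperpriors on $\alpha$ and $\beta$, multivariate kernels, or true densities that approach each other as $n$ grows. The constants $L_0$ and $\kappa_*$ are not optimized. Finally, the density in Theorem 2 is built for the purpose, so the theorem does not say how often the nDP fails in practice.

# Supplementary Material

## A Proofs

The positive constants $c,C$ may change from line to line. They never depend on the sample sizes, the partition or the labels. We use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality $\mathbb P(\sup|\hat F-F|>x)\le2e^{-2rx^2}$ for $r$ independent observations from $F$ (Massart, 1990).

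### A.1 Posterior weights and insertion of labels

Put $h(y_I)=\int\prod_{i\in I}\phi(y_i\mid\theta)\,H(d\theta)$. The posterior of $(\rho,M)$ is proportional to $w(\rho)W_\rho(M)$, where

$$
w(\rho)=\alpha^{|\rho|}\prod_{B\in\rho}(|B|-1)!,\qquad W_\rho(M)=\prod_{B\in\rho}\pi(M_B)\prod_lh(y_{\{M=l\}}).
$$

Here $|B|$ counts units. If the block $B$ has $a$ observations with label counts $\mathbf a$, then

$$
\pi(M_B)=\frac{\prod_la_l!}{(\beta)_a}\prod_l\frac\beta{\beta+A_l}. \tag{4}
$$

**Lemma 1.** *Start from $(\rho,M)$ and add $r\ge1$ observations $y_I$ to a block that holds $a$ observations, where $a=0$ opens a new block. Suppose that the result $\rho'$ has at most $m$ blocks and at most $N$ observations, with $N\ge2$. Let $M'$ range over the labelings that add $L$ to every old label and give $I$ labels in $\{1,\dots,L\}$. If $g=\sum_{i\le L}\omega_i\phi(\cdot\mid\mu_i,\sigma_i^2)$ with $\omega_i\ge0$ and $\sum\omega_i\le1$, then*

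$$
\sum_{M'}W_{\rho'}(M')\ge W_\rho(M)\,\frac{r!\,(\beta)_a}{(\beta)_{a+r}}\prod_{i\in I}g(y_i)\,\exp\Big[-C\sum_{i\le L}\Big\{m\log N+\log_+\sigma_i+\frac{1+\mu_i^2}{\sigma_i^2}\Big\}\Big].
$$

*Proof.* Let the new labels have counts $r_1,\dots,r_L$. By (4), the prior factor is multiplied by at least

$$
\frac{(\beta)_a\prod_i r_i!}{(\beta)_{a+r}}\Big(\frac{\beta}{\beta+N}\Big)^{mL}.
$$

Multinomial probabilities are at most one, so $\prod r_i!\ge r!\prod\omega_i^{r_i}$.

Restrict the $i$-th new atom to the box $|\mu-\mu_i|\le\sigma_i/N$, $1+1/N\le\sigma/\sigma_i\le1+2/N$. On this box,

$$
\sup_y\log\frac{\phi(y\mid\mu_i,\sigma_i^2)}{\phi(y\mid\mu,\sigma^2)}=\log\frac\sigma{\sigma_i}+\frac{(\mu-\mu_i)^2}{2(\sigma^2-\sigma_i^2)}\le\frac3N .
$$

The box has $H$-mass at least $cN^{-2}\sigma_i^{-2\alpha_0}\exp\{-C(1+\mu_i^2)/\sigma_i^2\}$. Summing over the labels of $I$ produces $\prod g(y_i)$. ∎

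### A.2 Proof of Proposition 3

**Reduction to tables.** Let $Z_0$ be the total weight $\sum_Mw(\rho_0)W_{\rho_0}(M)$. Let $Z_{\rm ref}$ be the total weight of all refinements of $\rho_0$, including $\rho_0$ itself. For a refinement $\rho$,

$$
\frac{\sum_MW_\rho(M)}{\sum_MW_{\rho_0}(M)}=\sum_M\Pi(M\mid y,\rho_0)\,\frac{\prod_{B\in\rho}\pi(M_B)}{\prod_{B\in\rho_0}\pi(M_B)}.
$$

Permute the pairs (observation, label) uniformly within each true cluster. This changes neither the law of $y$ nor $W_{\rho_0}(M)$.

Consider one true cluster, with $t$ observations, label counts $\mathbf t$ and tail counts $T_l$. Suppose that $\rho$ splits it into $m$ blocks holding $a_1\ge\dots\ge a_m$ observations. The permutation produces a *table* $\mathbf a=(a_{b,l})$, with row sums $a_b$, column sums $t_l$ and tail counts $A_{b,l}$. Its hypergeometric probability, multiplied by the ratio of the $\pi$'s, equals

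$$
R(\mathbf a)=\frac{\prod_bp(\mathbf a_b)}{p(\mathbf t)}=\frac{\prod_bc_{a_b}}{c_t}\prod_l\chi_l,\qquad \chi_l=\frac{1+T_l/\beta}{\prod_b(1+A_{b,l}/\beta)}. \tag{5}
$$

Since $T_l=\sum_bA_{b,l}$, the factor $\chi_l$ is at most one and is nonincreasing in each $A_{b,l}$. Deleting empty columns can therefore only increase $R$. We always delete them, so that $\mathbf t=(t_1,\dots,t_L)$ has positive entries.

The permutations of different true clusters are independent. Hence

$$
\mathbb E\frac{Z_{\rm ref}}{Z_0}=\mathbb E\sum_M\Pi(M\mid y,\rho_0)\prod_k\Xi_k,\qquad \Xi_k=\sum_{\varpi}\frac{w(\varpi)}{w(\varpi_0)}\sum_{\mathbf a}R(\mathbf a). \tag{6}
$$

Here $\varpi$ runs over the partitions of the $J_k$ units of type $k$, and $\varpi_0$ is the one-block partition. The normalization of the Ewens formula gives, for $x>0$,

$$
\sum_\varpi\frac{w(\varpi)}{w(\varpi_0)}x^{|\varpi|-1}=\prod_{i=1}^{J_k-1}\Big(1+\frac{\alpha x}i\Big)\le\exp\{\alpha x(1+\log J_k)\}. \tag{7}
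$$

**The convolution inequality.** Let $U=(U_l)$ be the tail counts of a $GEM(\beta)$ sample of size $a$, and define

$$
S(U)=\sum_{l<L}\sqrt{1\wedge\frac{U_l}{T_{l+1}}},\qquad\Lambda(\mathbf t)=\max_{0\le a\le t}\mathbb Ee^{6S(U)}.
$$

**Lemma 2.** *There are constants $C$, $D$ and $q\ge160D$, depending only on $\beta$, such that the following hold for all column sums $\mathbf t$ and row sums $a_1\ge\dots\ge a_m\ge0$. Put $L_t=\lceil D\log t\rceil+1$.*

*(a) $\sum_{\mathbf a}R(\mathbf a)\le\{C\Lambda(\mathbf t)\}^{m-1}$, and $\Lambda(\mathbf t)\le Ct^C$.*

*(b) If $m\le t$, then $\sum_{\mathbf a}R(\mathbf a)\le C^{m-1}\exp(C\log^2t)$.*

*(c) If $T_{l+1}\ge c_1te^{-l/q}$ for $1\le l\le L_t$, then $\Lambda(\mathbf t)$ is bounded by a constant depending only on $\beta$ and $c_1$.*

*Proof.* We encode a table by $m$ *tracks*. At level $1$, track $i$ holds row $i$. On passing from level $l$ to level $l+1\le L$, check whether the row on track 1 has the largest tail count at level $l+1$. If it does not, exchange it with the first row that does.

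Let $U^i_l$ be the tail count at level $l$ of the row on track $i$. Each $U^i$ is nonincreasing and starts at $a_i$. The tracks $i\ge2$ determine $U^1=T-\sum_{i\ge2}U^i$, and by (3),

$$
R(\mathbf a)=\frac{c_{a_1}}{c_t}\prod_{l\le L}\frac{\beta+T_l}{\beta+U^1_l}\prod_{i\ge2}p(U^i).
$$

Here $p(U^i)$ is the probability of the counts whose tails are $U^i$. The factor $c_{a_1}/c_t$ times the $l=1$ factor is at most $Cm^\beta$.

Track $i$ can be exchanged after level $l$ only if $U^i_l\ge U^1_{l+1}$. Let $s_l$ be the number of such $i\ge2$. At most $\prod_{l<L}(1+s_l)$ tables have the same tracks. Put

$$
v_l=U^1_{l+1}/T_{l+1},\qquad X_l=\sum_{i\ge2}\sqrt{1\wedge(U^i_l/T_{l+1})}.
$$

At level $l+1$, the shares of the tracks $i\ge2$ sum to $1-v_l$, and each is at most $v_l$. Thus $X_l\ge(1-v_l)/\sqrt{v_l}\ge\log(1/v_l)$. Also $X_l\ge s_l\sqrt{v_l}$. It follows that

$$
\frac{1+s_l}{v_l}\le v_l^{-3/2}(1+s_l\sqrt{v_l})\le e^{3X_l}.
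$$

The left side is also at most $m^2$. Consequently, for any set $\mathcal E$ of track families,

$$
\sum_{\mathbf a:\ \text{tracks in }\mathcal E}R(\mathbf a)\le C^{m-1}\,\mathbb E\Big[1_{\mathcal E}\prod_{l<L}\min(m^2,e^{3X_l})\Big], \tag{8}
$$

where $U^2,\dots,U^m$ now come from independent GEM samples of sizes $a_2,\dots,a_m$. Note that $\prod_le^{3X_l}=\prod_{i\ge2}e^{3S(U^i)}$.

Let $u_0=2e^{12}\beta$. Set $x_u=e^{12}$ for $u\ge u_0$, and $x_u=1+1/(2\beta)$ for $1\le u<u_0$. The $T_{l+1}$ are distinct positive integers, so $e^{12S(U)}\le C\prod_{l:U_l>0}x_{U_l}$. A nonincreasing path is determined by its number of visits to each value. Therefore (3) gives, for $a\le t$,

$$
\mathbb Ee^{12S(U)}\le Cc_a\prod_{u=1}^a\Big(1-\frac{\beta x_u}{\beta+u}\Big)^{-1}\le Ct^C. \tag{9}
$$

Together with (8), this proves (a).

We have $\mathbb EU_l=a\{\beta/(\beta+1)\}^{l-1}$. By (9) and the Cauchy–Schwarz inequality, we can choose $D$ so that

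$$
\mathbb E[e^{6S(U)};\,U_{L_t}>0]\le C. \tag{10}
$$

In (8), use $m^2$ for $l<L_t$ and $e^{3X_l}$ for $l\ge L_t$. The result is at most $C^{m-1}m^{2L_t}$, which proves (b).

For (c), let $\tau$ be the last $l\le L_t$ with $U_l>te^{-2l/q}$, or zero if there is none. If $U_{L_t}=0$, then $S(U)\le\tau+\sum_l(e^{-l/q}/c_1)^{1/2}$. Given the weights, $U_l$ is binomial. Hence, for integer $q$,

$$
\mathbb P(\tau=l)\le e^{2l}\,\mathbb E(U_l/t)^q\le C_qe^{2l}\Big\{\Big(\frac\beta{\beta+q}\Big)^{l-1}+t^{-q}\Big\}.
$$

For large $q$, this is at most $Ce^{-7l}$ for all $1\le l\le L_t$. Combining it with (10) proves (c). ∎

Proposition 3 follows from (6), (7) and Lemma 2(a). None of these used the form of the kernel or of $H$. ∎

### A.3 Proof of Proposition 4

Let $y_I$ be $r$ points with mean $\bar y$, variance $\hat\sigma^2$ and $e_1(\hat P)>\eta$. We show that two Gaussians fit these points much better than one.

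A point mass is a limit of Gaussians. Also $|\arctan y-\arctan x|\le C|y-x|/(1+|x|)$. Hence

$$
\eta^2<\|\hat P-\delta_{\bar y}\|^2\le\frac1{\pi r}\sum_{i\in I}|\arctan y_i-\arctan\bar y|\le\frac{C\hat\sigma}{1+|\bar y|}. \tag{11}
$$

Let $z_i=(y_i-\bar y)/\hat\sigma$, and let $Z$ be uniform on the $z_i$. Some half-line has probability under $Z$ that exceeds its standard normal probability by $\eta$. Put

$$
\tau^2=\eta^3/128,\qquad \xi=(1-\tau^2)^{1/2},\qquad X=\xi Z+\tau Z',
$$

with $Z'$ an independent standard normal variable. Then $\mathbb P(|X-Z|>\eta/4)\le\eta/4$. After the half-line is enlarged by $\eta/4$, the excess for $X$ is at least $\eta/2$. Since $\mathbb EX^2=1$, an excess of $\eta/4$ remains within $|x|\le2/\sqrt\eta$.

Write $\varphi_\tau=\phi(\cdot\mid0,\tau^2)$ and $\varphi=\varphi_1$. We have found an $x$ with $|x|\le2/\sqrt\eta$ and

$$
\frac1r\sum_i\varphi_\tau(x-\xi z_i)\ge\varphi(x)+\gamma,\qquad\gamma=\eta^{3/2}/16.
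$$

By the symmetry of the bivariate normal density,

$$
\frac{\varphi_\tau(z_i-\xi x)}{\varphi(z_i)}=\frac{\varphi_\tau(x-\xi z_i)}{\varphi(x)}\ge u_i:=\frac{\varphi_\tau(x-\xi z_i)}{\varphi(x)+\gamma/2}.
$$

The $u_i$ are at most $b=2/(\tau\gamma)$, and their mean is at least $1+\gamma/2$. Take $\omega=\gamma/(4b^2)$ and

$$
g=(1-\omega)\,\phi(\cdot\mid\bar y,\hat\sigma^2)+\omega\,\phi(\cdot\mid\bar y+\hat\sigma\xi x,\hat\sigma^2\tau^2).
$$

Let $\hat h=\sup_\theta\prod_I\phi(y_i\mid\theta)$, which is attained at $(\bar y,\hat\sigma^2)$. Since $\log(1+u)\ge u-u^2$ for $u\ge-1/2$,

$$
\prod_Ig(y_i)\ge\hat h\exp\{r(\omega\gamma/2-\omega^2b^2)\}\ge\hat h\,e^{cr\eta^9}. \tag{12}
$$

By (11), both components of $g$ have $(1+\mu^2)/\sigma^2\le C\eta^{-7}$. They also have $\sigma\le N^{C_0}$.

Now suppose that $I$ is a cell of $M$ with label $l$, in a true cluster of $a+r$ observations. Let $M^-$ be the labeling with $I$ removed. By (4),

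$$
W(M)\le W(M^-)\,\frac{r!\,(\beta)_a}{(\beta)_{a+r}}\Big(1-\frac1{\beta+N}\Big)^l\hat h.
$$

Sum over $l$ for fixed $(I,M^-)$. Then reinsert $I$ by Lemma 1 with $L=2$, and use (12). The sum is at most $\exp\{-cr\eta^9+C\eta^{-7}+C\log N\}$ times $\sum_{M'}W(M')$.

Each $M'$ determines $(I,M^-)$, because $I$ is the set of points with label 1 or 2. Summing over $(I,M^-)$ with $r\ge r_0$ proves the proposition. ∎

### A.4 Proof of Theorem 1

In case (i) we take $\varepsilon=1/2$. Put $\delta=n^{-\varepsilon/4}$ and $r_0=n^{1-\varepsilon/2}$. Call a unit *typical* if its empirical distribution function is uniformly within $\delta$ of the true one. Let $\mathcal T$ be the event that all units are typical and $\max|y_{i,j}|\le N^{C_0}$. By DKW and (2), $\mathbb P(\mathcal T)\to1$ if $C_0$ is large.

If $f$ is a density and $e_L(f)=0$, then $f$ is a mixture of at most $L$ Gaussians. To see this, pass to a subsequence of approximating mixtures along which the weights converge and each component's distribution function converges almost everywhere. Each limit is a Gaussian distribution function, a unit step or a constant. Steps and constants must have weight zero, since the distribution function of $f$ is continuous and increases from 0 to 1.

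#### Step 1: the cost of a spurious block

Fix a true cluster with law $P$ and cells with empirical distributions $\hat P_1,\dots,\hat P_L$. Let $\mathsf P(\mathbf a)$ be the probability that all its units are typical after the permutation, given the table $\mathbf a$.

**Lemma 3.** *Fix $d\ge1$ and $\eta>0$ with $e_{d+1}(P)>6\eta$. Suppose that $e_1(\hat P_l)\le\eta$ whenever $t_l\ge r_0$. Let $\Lambda^*$ be the maximum of $\Lambda$ over $\mathbf t$ and the nonempty vectors obtained by deleting $d+1$ of its entries. For large $n$ and every split of the cluster into $m\ge2$ blocks,*

$$
\sum_{\mathbf a}R(\mathbf a)\mathsf P(\mathbf a)\le(C\Lambda^*\delta^d)^{m-1}.
$$

*Proof.* Put $x_b=\sum_l(a_{b,l}/a_b)\hat P_l-P$. Call row $b$ *balanced* if $\|x_b\|\le2\delta$. Let $\mathcal B$ be the set of unbalanced rows.

Condition on the label received by each position. The observations are then uniformly permuted within cells. Sum $\langle x_b/\|x_b\|,\delta_y-P\rangle$ over the $s\ge n|\mathcal B|$ positions in the rows $b\in\mathcal B$, where $\delta_y$ is the point mass at the observation in that position. The mean of this sum is at least $2\delta s$. If all units are typical, the sum is at most $\delta s$.

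Each term lies in $[-1,1]$, and a transposition changes at most two terms. Revealing the $s$ positions one at a time thus gives martingale differences bounded by 4. By Azuma's inequality,

$$
\mathsf P(\mathbf a)\le\exp(-n\delta^2|\mathcal B|/32).
$$

We have $n\delta^2/\log N\to\infty$, and there are $2^m$ choices of $\mathcal B$. It therefore suffices to prove, for each $\mathcal B$,

$$
\sum_{\mathbf a:\ \text{unbalanced rows}=\mathcal B}R(\mathbf a)\le N^{C|\mathcal B|}(C\Lambda^*\delta^d)^{m-1}. \tag{13}
$$

Call a label *regular* if $e_1(\hat P_l)\le\eta$. Let $l_0$ be the first regular label. Let $l_{i+1}$ be the first regular label after $l_i$ whose $\hat P_l$ is farther than $\eta$ from the affine span of $\hat P_{l_0},\dots,\hat P_{l_i}$. An index that does not exist is set to $\infty$. Put $\ell=\lfloor\eta n/r_0\rfloor$ and $l_*=\min(l_{d+1},\ell)$. These indices do not depend on the table. We claim that

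$$
A_{b,l_*}>\eta a_b\quad\text{for every balanced row }b. \tag{14}
$$

Irregular labels before $l_*$ hold at most $\ell r_0\le\eta a_b$ observations. If (14) fails, regular labels before $l_*$ therefore carry a fraction at least $1-2\eta$ of row $b$. As $2\delta\le\eta$, the law $P$ is then within $3\eta$ of a convex combination of their $\hat P_l$.

All these $\hat P_l$ lie within $\eta$ of an affine space of dimension at most $d$. Project onto that space, apply Carathéodory's theorem, and undo the projection. This places $P$ within $5\eta$ of a mixture of $d+1$ regular cells. Hence $e_{d+1}(P)\le6\eta$, a contradiction. This proves (14).

*Case 1: $l_*=l_{d+1}$.* Delete the columns $\mathcal S=\{l_0,\dots,l_d\}$ to obtain a table $\mathbf a'$. By (14), for $l\in\mathcal S$,

$$
\chi_l\le C^mN^{|\mathcal B|}\prod_{b\ge2}a_b^{-1}.
$$

The other $\chi_l$ can only increase under the deletion. Balanced rows keep a fraction at least $\eta$ of their size. So (3) and (5) give

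$$
R(\mathbf a)\le C^mN^{C|\mathcal B|}R(\mathbf a')\prod_{b\ge2}a_b^{-(d+1)}. \tag{15}
$$

Fix $\mathbf a'$. Two completions of a balanced row $b$ differ by an integer vector $(z_0,\dots,z_d)$ such that

$$
\sum_iz_i=0,\qquad\Big\|\sum_{i\ge1}z_i(\hat P_{l_i}-\hat P_{l_0})\Big\|\le4\delta a_b.
$$

In Gram–Schmidt coordinates, these $d$ vectors form a triangular matrix with entries at most 1 in absolute value and diagonal entries above $\eta$. Hence $|z_i|\le C\delta a_b$, and the row has at most $(C\delta a_b)^d$ completions. An unbalanced row has at most $(a_b+1)^d\le(CN\delta a_b)^d$ completions. Row 1 is determined by the others.

Finally, there are at most $\prod_{b\ge2}(a_b+1)$ choices of row sums for $\mathbf a'$. Lemma 2(a) gives $\sum_{\mathbf a'}R(\mathbf a')\le(C\Lambda^*)^{m-1}\prod_{b\ge2}(a_b+1)$. With (15), these bounds prove (13).

*Case 2: $l_*=\ell$.* Suppose that track $i\ge2$ holds balanced rows at levels 1 and $\ell$. If its row $b$ at level $\ell$ differs from $i$, then $b$ was on track 1 at some earlier level $l$. In that case $a_b\ge A_{b,l}\ge A_{i,l}>\eta a_i$. Whether or not $b=i$, (14) gives $U^i_\ell>\eta^2a_i$.

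This holds for all but at most $2|\mathcal B|$ of the tracks $i\ge2$. Since $\ell\asymp n^{\varepsilon/2}$, the Cauchy–Schwarz and Markov inequalities give

$$
\mathbb E[e^{3S(U^i)};\,U^i_\ell>\eta^2a_i]\le\Lambda^*\eta^{-1}\Big(\frac\beta{\beta+1}\Big)^{(\ell-1)/2}\le\Lambda^*\delta^d .
$$

Each remaining track contributes at most $\Lambda^*\le N^d\Lambda^*\delta^d$. Apply (8) and sum over the at most $2^{m-1}$ choices of the remaining tracks. This proves (13). ∎

#### Step 2: no true cluster is split

For a set $\mathcal U$ of units, let $Z_0(\mathcal U)$, $Z_{\rm ref}(\mathcal U)$ and $\mathcal T_{\mathcal U}$ be defined from the data in $\mathcal U$ alone, keeping the same $n$ and $N$. For the empty set, both weights equal one. We prove that

$$
\sup_{\mathcal U}\ \mathbb E\big[1_{\mathcal T_{\mathcal U}}Z_{\rm ref}(\mathcal U)/Z_0(\mathcal U)\big]\le1+o(1). \tag{16}
$$

In case (iii), this is Proposition 3. In the other two cases, insert the indicator of $\mathcal T_{\mathcal U}$ into the derivation of (6). The event $\max|y_{i,j}|\le N^{C_0}$ is permutation invariant, and we work on it from now on. Typicality replaces $R(\mathbf a)$ by $R(\mathbf a)\mathsf P(\mathbf a)$ in $\Xi_k$.

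If the $k$-th cluster has $t$ observations, Lemma 2(b) and (7) always give

$$
\Xi_k\le\exp(C\log^2t). \tag{17}
$$

In case (ii) put $\nu=12$. Call a cluster *large* if $t>n^\nu$, so that case (i) has no large clusters. For the other clusters, $\Lambda^*\le Cn^{C_1\nu}$, where $C_1$ depends only on $\beta$. Choose $d$ with $n^{C_1\nu}\delta^d\le n^{-2}$. In case (i), set $L_0=d+1$. In both cases, we may fix $\eta>0$ with $e_{d+1}(f_k)>6\eta$ for all $k$.

Let $E_1$ be the event that some large cluster has one of two defects:

- its pooled empirical distribution is farther than $t^{-1/4}$ from $f_k$;
- it has a cell of size at least $t^{1/2}$ with $e_1>t^{-1/40}$.

By DKW and Proposition 4, $E_1$ has probability at most $3Ke^{-n^3}$ under the joint law of $(y,M)$ in (6). By (17), $\prod_k\Xi_k\le e^{Cn^2}$. So $E_1$ contributes $o(1)$.

Outside $E_1$, take any $l$ cells of a large cluster, and let $u$ be the fraction of the cluster's observations outside them. Replacing these cells by Gaussians shows that

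$$
e_l(f_k)\le t^{-1/4}+t^{-1/40}+lt^{-1/2}+u.
$$

Slow approximability gives $e_l(f_k)\ge2c_1e^{-l/q}$ for all $l$ and some $c_1>0$. For $l\le2L_t$, we have $e^{-l/q}\ge ct^{-1/80}$, since $q\ge160D$. Thus $u\ge c_1e^{-l/q}$ for these $l$. Lemma 2(c) now applies, also after deleting any $d+1$ cells. It gives $\Lambda^*\le C$ for every large cluster. By Lemma 2(a), (7) and (17),

$$
\prod_k\Xi_k\le N^C\exp(C\log^2n)\quad\text{outside }E_1.
$$

Let $E_2$ be the event that some cell of size at least $r_0$ has $e_1>\eta$. By Proposition 4, its probability is at most $\exp(-cn^{1-\varepsilon/2})$. Hence $E_2\setminus E_1$ contributes $o(1)$.

Outside $E_1\cup E_2$, Lemma 3 and (7) give $\Xi_k\le\exp\{Cn^{-2}(1+\log N)\}=1+o(1)$. All bounds are uniform in $\mathcal U$, which proves (16).

Since $Z_{\rm ref}\ge Z_0$, it follows that $Z_{\rm ref}/Z_0\to1$ in probability for the full dataset.

#### Step 3: no block mixes types

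This step combines (16) with a testing argument in the style of Schwartz (1965). Let $\Delta>0$ be the smallest Kolmogorov distance between two of the $f_k$, and put $c_0=\Delta^2/9$.

Given $\rho$ and the $G_j$, assign to each block the type whose law is nearest to the block's mixture distribution in Kolmogorov distance. Break ties by index. Call a unit *misplaced* if its type differs from that of its block. Let $Z^{\mathcal V}$ be the unnormalized posterior weight of the event that the set of misplaced units is $\mathcal V$. On this event, the restriction of $\rho$ to $\mathcal V^c$ refines that of $\rho_0$. It remains to show that $\sum_{\mathcal V\ne\emptyset}Z^{\mathcal V}/Z_{\rm ref}\to0$.

Write $n_{\mathcal V}=\sum_{j\in\mathcal V}n_j$, and let $f_{\mathcal V}$ be the true likelihood of the data in $\mathcal V$. The model distribution of a misplaced unit is at distance at least $\Delta/2$ from its true law. By DKW, it produces a typical sample with probability at most $e^{-c_0n_j}$ for large $n$.

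The extensions to $\mathcal V$ of a partition of $\mathcal V^c$ have total prior weight at most $(\alpha+J)^{|\mathcal V|}$ times the weight of that partition. Integrating first over $y_{\mathcal V}$ and then using (16), we get

$$
\mathbb E\Big[1_{\mathcal T}\frac{Z^{\mathcal V}}{f_{\mathcal V}\,Z_0(\mathcal V^c)}\Big]\le2(\alpha+J)^{|\mathcal V|}e^{-c_0n_{\mathcal V}}. \tag{18}
$$

We next bound $Z_{\rm ref}$ from below. Put $\sigma_i=\exp(2^i)$, and let $i_N=O(\log\log N)$ be the first $i\ge1$ with $\sigma_i\ge N^{C_0}$. For $|y|\le N^{C_0}$, the first term with $\sigma_i\ge|y|$ shows that

$$
\phi_N(y):=\sum_{i=1}^{i_N}2^{-i}\phi(y\mid0,\sigma_i^2)\ge\phi_*(y):=c(1+|y|)^{-3}.
$$

By (2) and the Cauchy–Schwarz inequality, $\int(f_k/\phi_*)^{s'}f_k<\infty$ for $s'=s/6$.

Finite Gaussian mixtures are dense among densities in $L^1$, so some sequence of them converges to $f_k$ almost everywhere. By dominated convergence, there are a fixed $\zeta\in(0,1)$ and fixed finite mixtures $g_k^\circ$ such that

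$$
\int\Big\{\frac{f_k}{(1-\zeta)g_k^\circ+\zeta\phi_*}\Big\}^{s'}f_k\le e^{s'c_0/8}.
$$

Let $g_k=(1-\zeta)g_k^\circ+\zeta\phi_N$. Markov's inequality and a union bound show that, with probability tending to one,

$$
\prod_i(g_k/f_k)(y_{i,j})\ge e^{-c_0n_j/4}\quad\text{for every }k\text{ and every unit }j\text{ of type }k.
$$

Start from $\rho_0$ on $\mathcal V^c$. Add the units of $\mathcal V$ as at most $K$ new blocks, one for each type, applying Lemma 1 with the mixtures $g_k$. The resulting partition refines $\rho_0$. Including the factor $\min(1,\alpha)^K$, the insertions lose at most $\exp(C\log N\log\log N)=e^{o(n)}$. Thus, with probability tending to one,

$$
Z_{\rm ref}\ge e^{-c_0n_{\mathcal V}/2}f_{\mathcal V}\,Z_0(\mathcal V^c)\quad\text{for all }\mathcal V\ne\emptyset.
$$

On the intersection of this event with $\mathcal T$, (18) bounds the expectation of $\sum_{\mathcal V\ne\emptyset}Z^{\mathcal V}/Z_{\rm ref}$ by

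$$
2\sum_{v\ge1}\{J(\alpha+J)e^{-c_0n/2}\}^v\longrightarrow0.
$$

Together with Step 2, this proves Theorem 1. ∎

### A.5 Proof of Theorem 2

**The density.** We choose a rapidly increasing sequence of unit sizes, one for each stage $s\ge1$. At a stage with unit size $n$, put

$$
N=n^2,\qquad\ell=\log N,\qquad Q=\lceil\ell^2\rceil,\qquad R=e^{\sqrt\ell},\qquad\epsilon_s=\ell^7/N,
$$

$$
g_s=\frac1Q\sum_{i=1}^Q\phi\Big(\cdot\ \Big|\ R+\frac{iR}Q,\ \Big(\frac R{100Q}\Big)^2\Big).
$$

Let $g_0$ be standard normal, $\epsilon_0=1$, and $f\propto\sum_{s\ge0}\epsilon_sg_s$. Write $N_s$ for the value of $N$ at stage $s$, with $N_0=1$. Take $n$ so large that $g_s\le1$, that $\epsilon_sR^s\le2^{-s}N_{s-1}^{-2}$, and that the estimates below hold with probability at least $1-1/s$.

Then $f$ is bounded and has all moments finite. It gives mass at least $1/N$ to $[R/2,\infty)$ at each stage, so it is not a finite Gaussian mixture. Theorem 1(i) gives the assertion for the CAM.

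Consider the sample at stage $s$. With probability tending to one, it has no points from later stages. It has $r\in[\ell^7/4,2\ell^7]$ points $x$ from $g_s$, all in $[R/2,3R]$ and in different units. The other points $z$ come from a finite Gaussian mixture fixed at earlier stages, and they lie in $[-\ell,\ell]$. We condition on the origins of the points, and write $f_-(z)$ for the true likelihood of $z$.

Let $\psi$ denote the marginal likelihood of one Dirichlet process mixture. Define

$$
\mathsf D_x(u)=\sum_{\text{partitions of }x}\ \prod_{\text{clusters }I}u\beta\,(|I|-1)!\,h(x_I).
$$

Thus $\psi(x)=\mathsf D_x(1)/(\beta)_r$. Lemma 1, applied to a single block, gives

$$
\psi(x)\ge e^{-C\ell^6}\prod_ig_s(x_i),\qquad\mathsf D_x(1)\ge e^{-\ell^8}. \tag{19}
$$

The second bound uses the single Gaussian $g=\phi(\cdot\mid0,R^2)$.

**The merged likelihood.** Introduce the latent atoms $\theta_1,\dots,\theta_r$ of $x$. Let $F_G$ be the mass that the mixture with mixing measure $G$ gives to $[-\ell,\ell]$. Integration over $z$ gives

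$$
\mathbb E_z\Big[\frac{\psi(x,z)}{f_-(z)};\ z\subset[-\ell,\ell]\Big]\le\mathbb E_{\rm prior}\Big[F_G^{N-r}\prod_i\phi(x_i\mid\theta_i)\Big].
$$

If the Gaussian with parameter $\theta_i$ gives $[-\ell,\ell]$ mass above $r^{-2}$, then $\sigma_i\le\ell r^2$ and $|\mu_i|\le\ell+r\sigma_i$. Hence $\phi(x_i\mid\theta_i)\le e^{-R}$. By Hölder's inequality, such configurations contribute at most

$$
re^{-R}\,\mathbb E_H\sigma^{-(r-1)}\le re^{-R}(Cr)^r.
$$

By (19), this is $o(\mathsf D_x(1)N^{-r})$.

For the other configurations, condition on the $\theta_i$. The total $G$-mass of these atoms is $B\sim Beta(r,\beta)$, and $F_G\le1-B(1-r^{-2})$. Splitting the beta integral at $1/2$ gives

$$
\mathbb E[F_G^{N-r}\mid\theta_1,\dots,\theta_r]\le\frac{2(\beta)_r}{\{(1-r^{-2})(N-r)\}^{r}}+e^{-N/4}\le4(\beta)_rN^{-r}.
$$

By Markov's inequality, with probability tending to one,

$$
\psi(x,z)\le N^{1-r}\,\mathsf D_x(1)\,f_-(z). \tag{20}
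$$

**The split likelihoods.** Divide the $J-r$ units that contain no point of $x$ into two parts as evenly as possible. There are at least $2^{J-r}/(J+1)$ ordered ways to do so. Allocate the other $r$ units arbitrarily. Each resulting partition has prior odds at least $\alpha2^{-J}/J$ against the one-block partition, and it is counted at most twice.

A block $B$ has $N_B\le N/2+(r+1)n$ observations, of which $r_B$ belong to $x$. Keeping only observational partitions that separate $x$ from $z$ gives

$$
\psi(x_B,z_B)\ge\mathsf D_{x_B}(1)\,\psi(z_B)\,(\beta+N_B)^{-r_B}.
$$

Lemma 1 gives $\psi(z_B)\ge N^{-C_s}f_-(z_B)$, where $C_s$ depends only on the earlier stages and the prior. The product of the last factors over the two blocks is at least $\frac12(2/N)^r$. Each cluster of $x$ can go to either block, so

$$
\sum_{x'\subset x}\mathsf D_{x'}(1)\,\mathsf D_{x\setminus x'}(1)=\mathsf D_x(2).
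$$

Comparing with (20) and enlarging $C_s$, we obtain

$$
\frac{\Pi_{\rm nDP}(\text{two blocks}\mid y)}{\Pi_{\rm nDP}(\text{one block}\mid y)}\ge N^{-C_s}\frac{\mathsf D_x(2)}{\mathsf D_x(1)}. \tag{21}
$$

**The number of rare clusters.** The last ratio is the posterior mean of $2^{\#\text{clusters}}$ in a Dirichlet process mixture fitted to $x$ alone.

Call the $Q$ intervals of length $R/(10Q)$ centered at the component means of $g_s$ the *teeth*. With probability tending to one, the teeth contain at least $0.9r$ points and each contains at most $2r/Q$. Call this event $\mathcal T'$.

For any Gaussian, exclude the at most three teeth whose centers are within $R/Q$ of its mean. The remaining teeth have total probability at most $0.1$. Indeed, each is the outer tenth of an interval of length $R/Q$ on which the density is monotone, and these intervals are disjoint.

Suppose that $\theta_1,\dots,\theta_r$ take at most $Q/20$ values. On $\mathcal T'$, the excluded teeth contain at most $0.3r$ points, so the other teeth contain at least $0.6r$. By Hoeffding's inequality, this has probability at most $e^{-r/2}$ under the model.

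By Markov's inequality, such partitions contribute at most $e^{-r/4}\prod_ig_s(x_i)$ to $\psi(x)$, with probability tending to one. By (19), their posterior probability tends to zero. Hence

$$
\mathsf D_x(2)/\mathsf D_x(1)\ge2^{Q/20-1}\ge N^{c\ell}.
$$

The constant $C_s$ was fixed before $n$ was chosen. We can therefore make the right side of (21) exceed $s$. ∎

### A.6 Proof of Proposition 1

The Cauchy weight is bounded below on compact sets, so we may use $x_*$ as the origin. Let $P$ be the law with density $f$. If the claim fails, there are $b>0$ and, for infinitely many $L$, mixtures $P'$ of at most $L$ Gaussians with $\|P-P'\|\le e^{-bL}$.

By (2), the distribution function of $P$ is Hölder continuous. By monotonicity, the two distribution functions then differ by at most $e^{-b'L}$ on $[-1,1]$, for some $b'>0$ and large $L$.

Fix $u\in(0,1/4)$. Put $I_x=[x,(1+u)x]$ and $I_x^+=[(1-u)x,(1+2u)x]$. For every $\zeta>0$, each Gaussian law $\Gamma$ with mean outside $I_x^+$ satisfies

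$$
\Gamma(I_x)\le\zeta\,\Gamma(I_x^+)+C_{u,\zeta}\,\Gamma([-x,0]). \tag{22}
$$

To prove this, scale to $x=1$. Suppose that the mean exceeds $1+2u$, and let $\lambda$ be the slope of the log-density at $1+3u/2$. The interval $[1+5u/4,1+3u/2]$ has at least $e^{\lambda u/4}/4$ times the mass of $I_1$, which settles large $\lambda$. For bounded $\lambda$, the slope is bounded on $[-1,2]$, so the density varies there by a bounded factor. A mean below $1-u$ is treated in the same way, using the slope at $1-u/2$.

Choose $\zeta$ and a small $x_1>0$ such that $2\zeta P(I_x^+)\le P(I_x)$ for $0<x\le x_1$. If $I_x^+$ contains no component mean of $P'$, then (22) gives $x^{\gamma+1}\le C_ue^{-b'L}$. Thus, for large $L$, every $I_x^+$ with $e^{-b'L/(2\gamma+2)}\le x\le x_1$ contains a component mean.

There are at least $cL/u$ disjoint intervals of this kind, with $c$ independent of $u$. For small $u$ this exceeds $L$, a contradiction. ∎

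### A.7 Proof of Proposition 2

Generate each unit, with probability $\omega^n$ and independently of its type, from the $n$-fold product of $\min(f_1,f_2)/\omega$. Otherwise generate it from the residual law for its type. Let $V\sim Bin(J,\omega^n)$ be the number of units of the first kind.

Given the data, the identities of these units and the types of all the others, their $V$ types are independent fair coin tosses. A partition corresponds to at most two assignments of types. The probability of exact recovery is therefore at most $\mathbb E\min(1,2^{1-V})$, which tends to zero. ∎
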